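# Stable Oscillons and Their Bound Pairs in the Crawford–Riecke Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crawford and Riecke found localized circular states ("oscillons") numerically in a Swift–Hohenberg equation with cubic gradient terms. We prove that this equation has oscillons that are exponentially stable, up to translation, against all small perturbations in the plane. The proof uses neither a computer nor a Lyapunov functional. It covers an unbounded parameter region in which the quintic coefficient $c$ is small and the gradient terms are strong. It gives the limiting profile in closed form and the range $0<c(1-R)<25/324$ for the control parameter $R$. The oscillons are stable whether squares bifurcate subcritically or supercritically, and they form infinitely many stable pairs of equal and of opposite polarity.

## I. Introduction

A vertically shaken layer of grains can sustain an isolated circular excitation that alternates between a peak and a crater [1]. These oscillons come in two polarities and bind into pairs and larger clusters. They also occur in colloidal suspensions [2].

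Crawford and Riecke [3] reproduced much of this behavior in simulations of a single real order-parameter equation; see also Sakaguchi and Brand [4]. They associated oscillons with a subcritical transition to squares and attributed the localization to Pomeau's pinning of fronts [5].

Later rigorous work on planar Swift–Hohenberg equations is reviewed in [6]. Radial spots are known to exist near onset [7], and computer-assisted proofs give radial states, nonradial states and solution branches [8]. The results closest to ours are computer-assisted stability proofs, by Cadiot on the plane [9] and by van den Berg and Blanco on a periodic box [10]. Both treat the quadratic–cubic equation, a gradient flow, at specified parameter values. Analytical stability results exist for spots in singularly perturbed reaction–diffusion systems [11]. We know of no proof that the model of [3] has a stable oscillon.

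This paper makes two points. First, stable oscillons exist throughout an explicit, nonvariational parameter region of that model. They do not require a subcritical onset of squares. Second, every stable oscillon binds to copies of either polarity at infinitely many distances.

## II. The Model

The equation of [3], posed on $\mathbb R^2$, is

$$\partial_t\psi=R\psi-(\Delta+1)^2\psi+b\psi^3-c\psi^5+e\nabla\!\cdot(|\nabla\psi|^2\nabla\psi)-\beta_1\psi|\nabla\psi|^2-\beta_2\psi^2\Delta\psi .\tag{1}$$

An upright $\mathrm e$ will denote Euler's number. Fix $\kappa>0$, $K\ge2$ and a compact interval $I\subset(0,25/324)$. We consider small $c>0$ and

$$b=1,\qquad c^{-2}\le e\le c^{-K},\qquad \beta_1=2\beta_2=2\kappa^2e,\qquad \rho:=c(1-R)\in I.\tag{2}$$

The cubic Landau coefficients computed in [3] are then $e(3-\kappa^2)-3$ for stripes and $e(5-3\kappa^2)-9$ for squares. For small $c$, squares are therefore subcritical exactly when $\kappa^2\ge5/3$, and stripes exactly when $\kappa^2\ge3$.

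Let $s$ be the larger root of $\rho-s/9+s^2/25=0$:

$$s=\tfrac{25}{18}\Big(1+\sqrt{1-\tfrac{324}{25}\rho}\Big).\tag{3}$$

Put $\varepsilon=\kappa^4c/\rho$, $h=\kappa^{-2}$, $N=\kappa^2\sqrt{es/\rho}$ and $\psi=\sqrt{s/c}\,N^{-1}u(\kappa x,\rho t/c)$. Then (1) becomes $\partial_tu=-\mathcal F(u)$, with

$$\mathcal F(u)=\varepsilon\Delta^2u+2\varepsilon h\Delta u-\nabla\!\cdot\big[(|\nabla u|^2-u^2)\nabla u\big]+f(u).\tag{4}$$

Here $f(u)=N\phi(u/N)$ and $\phi(t)=t-(s/\rho)t^3+(s^2/\rho)t^5$. Up to constants, $N$ lies between $\varepsilon^{-1}$ and $\varepsilon^{-K/2}$. The choice (3) gives

$$\int_0^\infty\phi(\mathrm e^{-r})\,r\,dr=0,\qquad m:=\int_0^\infty\phi'(\mathrm e^{-r})\mathrm e^{-r}r\,dr=\frac{4s}{25\rho}\Big(s-\frac{25}{18}\Big)>0.\tag{5}$$

We call a localized steady state *stable* if its linearization on $L^2(\mathbb R^2)$ has two properties. Zero is a semisimple eigenvalue whose eigenspace is the tangent space of the orbit under Euclidean motions. The remaining spectrum has real part at most $-\nu$ for some $\nu>0$. By the generalized principle of linearized stability [12], every solution starting $H^2$-close to such a state stays close and converges exponentially to a point of that orbit.

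## III. Oscillons

**Theorem 1.** *There is $c_0(\kappa,K,I)>0$ such that, under (2) with $c<c_0$, equation (1) has stable, smooth, radial, exponentially localized steady states $\pm\psi$ with*

$$\big\|\sqrt c\,\psi-\sqrt s\,\mathrm e^{-\kappa|x|}\big\|_{L^1\cap L^\infty}=O(c^{1/3}).$$

*Each persists as a stable state under all sufficiently small changes of the six coefficients in (1).*

The constant $25/324$ is optimal for states of this shape. When $\beta_1=2\beta_2$, integrating (1) gives $\int[(1-R)\psi-\psi^3+c\psi^5]=0$. A limiting profile $\sqrt s\,\mathrm e^{-\kappa|x|}$ must therefore satisfy $\rho=s/9-s^2/25\le25/324$.

The mechanism is as follows. At large amplitude the gradient terms in (4) force $|\nabla u|\approx|u|$, and $u=N\mathrm e^{-r}$ meets this constraint. At the tip, $\nabla u$ forms a Ginzburg–Landau vortex, as in the Aviles–Giga theory of eikonal fields [13]. The constraint ties perturbations on each ray to their value at the tip, and the vortex suppresses their angular dependence. Apart from translations, only a change of amplitude remains, and it is damped because $m>0$. We now prove this.

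We write $\lesssim$ and $\asymp$ for bounds with constants depending only on $\kappa,K,I$. The symbol $\lessapprox$ also allows a fixed power of $L:=\log N\asymp|\log\varepsilon|$. All $o(1)$ terms are uniform as $\varepsilon\to0$. Polar coordinates are $(r,\vartheta)$, and integrals without a differential are area integrals.

### The tip and the tail

Let $\Delta_1=\partial_r^2+r^{-1}\partial_r-r^{-2}$. The vortex profile $F$ solves $\Delta_1F+(1-F^2)F=0$ with $F(0)=0$ and $F(\infty)=1$. It is smooth, odd and increasing, with $F'(0)>0$ and $\partial_r^j(1-F)=O(r^{-2-j})$ for $j\le2$ [14]. Put $V=F(r)x/r$.

We use the following theorem of del Pino, Felmer and Kowalczyk [15], which extends work of Mironescu. For every vector field $w$ for which all three terms are integrable,

$$\int|\nabla w|^2-(1-F^2)|w|^2+2(V\cdot w)^2\ge0,\tag{6}$$

with equality only if $w\in\operatorname{span}(\partial_1V,\partial_2V)$.

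In the tail we drop the terms of (4) that contain $\varepsilon$. Fix $r_1\ge4$, independent of $c$, such that $t/2\le\phi(t)\le t$ on $[0,\mathrm e^{-r_1}]$. Let $\zeta(U)=\min(\sqrt U,1/U)$.

**Lemma 1.** *There is a nonincreasing, compactly supported $U\in C^{1,1}[r_1,\infty)$ with $U(r_1)=N\mathrm e^{-r_1}$ such that $P=-U'$ satisfies*

$$(P^2-U^2)P=J:=\frac1r\int_r^\infty f(U(t))\,t\,dt.\tag{7}$$

*Moreover, $Q=P-U$ and $W=U-N\mathrm e^{-r}$ obey*

$$Q\asymp\zeta(U),\qquad Q^2\le\tfrac5{12},\qquad |W|+|W'|+|W''|\lesssim \mathrm e^{-|r-L|}.$$

*Proof.* Take $U\in[0,U_1]$, with $U_1=N\mathrm e^{-r_1}$, as the independent variable. For continuous $Q$ with $10^{-3}\zeta\le Q\le20\zeta$, define

$$r(U)=r_1+\int_U^{U_1}\frac{dt}{t+Q(t)},\qquad J(U)=\int_0^U\frac{r(t)}{r(U)}\,\frac{f(t)\,dt}{t+Q(t)}.$$

Let $\tilde Q\ge0$ solve $\tilde Q(\tilde Q+U)(\tilde Q+2U)=J$.

Since $1\le r(t)/r(U)\le1+\frac14\log(U/t)$, we have $J\le\frac54U$. Hence $\tilde Q^2\le5/12$ and $\tilde Q\le5/(8U)$. For $U\le1$ we also have $J\le1250\,U^{3/2}$. Thus $\tilde Q\le20\zeta$.

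On the other hand, $t+Q\le21\max(t,\sqrt t)$ gives $J\ge\frac1{63}U\min(1,\sqrt U)$. If $\tilde Q<10^{-3}\zeta$, the cubic would give $J<0.006\,U\min(1,\sqrt U)$, a contradiction.

So $Q\mapsto\tilde Q$ preserves our closed convex set. It is continuous with equicontinuous range, and Schauder's theorem gives a fixed point. Invert $r(U)$ and extend $U$ by zero to obtain (7).

For $U\ge1$ we have $\frac d{dU}(r+\log U)=Q/(UP)=O(U^{-3})$. Hence $U\asymp N\mathrm e^{-r}$ and $W=O(1/U)$ there. The set $0<U\le1$ lies in $|r-L|\lesssim1$. Finally, $W'=-W-Q$, and differentiating (7) gives

$$(3P^2-U^2)Q'=PQ(3P+U)-f(U)-J/r.$$

Since $P\asymp U+\sqrt U$, this yields $|Q'|\lesssim\min(1,1/U)$. ∎

### The approximate oscillon

Let $\delta=\sqrt\varepsilon/N$. Let $\chi$ increase smoothly from $0$ on $r\le r_1$ to $1$ on $r\ge r_1+1$. Define

$$\lambda=\chi+(1-\chi)F(r/\delta),\qquad \mu=\exp\Big(-r-\int_r^\infty(1-\lambda)\,dt\Big),\qquad n=N\mu,\qquad u_0=n+\chi W.$$

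Then $\mu'=-\lambda\mu$, $\mu=\mathrm e^{-r}(1+O(\delta))$, and

$$0\le1-\lambda\lesssim\frac{\delta^2}{(r+\delta)^2},\qquad |D^j\mu|\lesssim\mu\big(1+(r+\delta)^{1-j}\big)\quad(j=1,2,3).\tag{8}$$

For radial $u$ write $p=-u'$ and $q=p-\lambda u$, and let $p_0,q_0$ belong to $u_0$. We have $q_0=0$ for $r\le r_1$ and $q_0=O(1/N)$ on $[r_1,r_1+1]$. Beyond $r_1+1$ we have $\lambda=1$, $u_0=U$ and $q_0=Q$.

Define $r_2<r_3$ by $n(r_2)=\varepsilon^{-1/8}$ and $U(r_3)=\varepsilon^{2/7}$. In $\Omega=\{r<r_2\}$ we have $p_0\asymp\lambda n$ and $|q_0|\lesssim1/n$.

We write perturbations as $\mu z$. Let $\|z\|_\mu^2=\int\mu z^2$, and let $X$ be the Hilbert space with norm

$$\|z\|^2=\int\mu\big(\varepsilon|D^2z|^2+z^2\big)+\int_{r<r_3}\mu p_0^2z_r^2 .$$

Interpolation on unit squares gives

$$\|\nabla z\|_\mu\lesssim\varepsilon^{-1/4}\|z\|.\tag{9}$$

Put $S=S(z)=\int_\Omega\mu(\varepsilon|D^2z|^2+2\lambda^2n^2z_r^2)$, so that $S\lesssim\|z\|^2$. Let $\bar z$ be the mean of $z$ over $r<2\delta$, and let $[z]_r$ be its $L^2(d\vartheta)$ norm on the circle of radius $r$.

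**Lemma 2.** *For $z\in X$ and radial $\eta\ge0$:*

*(a)* $\displaystyle\sup_{r<2\delta}|z-\bar z|^2+\int_{r<2\delta}|\nabla z|^2\lesssim S/N^2$ *and* $\displaystyle\int_\Omega\mu n^2z_r^2\lesssim S$;

*(b)* $\mu n^2[z-\bar z]_r^2\lesssim S\log(2+r/\delta)$ *for $r\le r_2$;*

*(c)* $\displaystyle\int_{\delta<r<r_2}\mu n\eta\,\frac{z_\vartheta^2}{r^2}\lesssim\varepsilon^{-1/2}S\Big(\int_\Omega\eta^2\log(2+r/\delta)\Big)^{1/2}$.

*Proof.* Let $Z(x)=z(\delta x)$. Since $\varepsilon/\delta^2=N^2$, we have $\int_{r<2}(|D^2Z|^2+F^2Z_r^2)\lesssim S/N^2$. This seminorm vanishes only on constants, so by Rellich's theorem it controls the $H^2$ norm of $Z-\bar z$. Together with $\lambda\gtrsim1$ for $r\ge\delta$, this proves (a).

For (b), integrate $z_r$ outward from $r=\delta$. Then use Cauchy–Schwarz and the fact that $\mu n^2$ decreases.

For (c), note that $[z_\vartheta/r]_r^2\le[z-\bar z]_r[z_{\vartheta\vartheta}/r^2]_r$ and $|z_{\vartheta\vartheta}|/r^2\le|D^2z|+|z_r|/r$. On the annulus $1/r\lesssim n/\sqrt\varepsilon$, so the integral of $\mu(z_{\vartheta\vartheta}/r^2)^2$ over it is $\lesssim S/\varepsilon$. Apply (b) and Cauchy–Schwarz. ∎

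By (b), $\int_\Omega\mu(z-\bar z)^2=o(1)S$. Hence $S+\bar z^2$ is comparable to the part of $\|z\|^2$ that comes from $\Omega$, and

$$\mu[z]_r^2\lesssim\|z\|^2\qquad(r\le r_2).\tag{10}$$

To remove translations we use $\ell(z)=\int_0^{2\pi}z(\delta,\vartheta)(\cos\vartheta,\sin\vartheta)\,d\vartheta$.

**Lemma 3.** *There is $c_1>0$ such that, for small $\varepsilon$ and $\ell(z)=0$,*

$$M(z):=\int\mu(1-\lambda^2)n^2|\nabla z|^2\le(1-c_1)S(z).$$

*Proof.* Let $T\ge2$. Use (8), Lemma 2(a), and Lemma 2(c) with $\eta=n\delta^2r^{-2}1_{r>T\delta}$. They show that the region $r>T\delta$ contributes $O(T^{-1}\sqrt{\log T})\,S$ to $M$.

If the lemma fails, there is a sequence with $\varepsilon\to0$, $\bar z=0$, $\ell(z)=0$, $S=N^2$ and $M\ge(1-o(1))N^2$. As in Lemma 2, the functions $z(\delta x)$ are bounded in $H^2_{\rm loc}$. A subsequence converges to some $Z$, weakly in $H^2_{\rm loc}$ and strongly in $H^1_{\rm loc}$. Lower semicontinuity and the tail bound give

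$$\int|D^2Z|^2+2F^2Z_r^2\le1\le\int(1-F^2)|\nabla Z|^2<\infty .$$

So $w=\nabla Z$ gives equality in (6). Since $V$ is a gradient, $Z$ is a constant plus a combination of $F\cos\vartheta$ and $F\sin\vartheta$. The condition $\ell=0$ passes to the limit and makes $Z$ constant, a contradiction. ∎

### Coercivity near the approximate oscillon

From now on let

$$u=u_0+\mu\xi,\qquad \xi\text{ radial},\qquad \|\xi\|\le L^2\sqrt{\varepsilon N},\tag{11}$$

and put $y=q-q_0=-\mu\xi'$.

**Lemma 4.** *Under (11), $|\mu\xi|\lessapprox\sqrt N$ everywhere, and:*

*(a) in $\Omega$, $u=n(1+o(1))$, $q=o(n)$ and $\int_\Omega y^2\lessapprox\varepsilon^{9/8}$;*

*(b) on $[r_2,r_3]$, $u=U(1+o(1))$ and $q=Q(1+o(1))$;*

*(c) for $r\ge r_3$, $|u|\lesssim\varepsilon^{2/7}$ and $q=o(1)$.*

*Proof.* For $r\le2$ use the Sobolev embedding and $\xi'(r)^2\le\int_0^r(\xi''^2+\xi'^2/t^2)\,t\,dt$. They give $|\xi|+|\xi'|\lessapprox\sqrt N$.

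For $r\ge2$ consider $g(t)=\mu(r)\xi(t)$ on $[r-1,r]$, and evaluate $n,P$ at $r$. By (11), $\|g\|_2^2\lessapprox\varepsilon n$ and $\|g''\|_2^2\lessapprox n$, whence $\|g'\|_2^2\lessapprox\sqrt\varepsilon\,n$. If $r_2\le r\le r_3$, then also $\|g'\|_2^2\lessapprox\varepsilon n/P^2$. Apply $\sup g^2\lesssim\|g\|_2^2+\|g\|_2\|g'\|_2$ to $g$ and to $g'$. This gives

$$|\mu\xi|\lessapprox\varepsilon^{3/8}\sqrt n,\qquad |y|\lessapprox\varepsilon^{1/8}\sqrt n,\qquad\text{and}\quad |y|\lessapprox\varepsilon^{1/4}\sqrt{n/P}\ \text{ on }[r_2,r_3].$$

These bounds give (c) and the pointwise claims in (a). By Lemma 2(a), $\int_\Omega y^2\lesssim\|\xi\|^2/(Nn(r_2))\lessapprox\varepsilon^{9/8}$.

For (b), where $U\ge1$ we have $|\mu\xi|/U\lessapprox\varepsilon^{3/8}$, $|y|\lessapprox\varepsilon^{1/4}$ and $Q\gtrsim\varepsilon^{1/8}$. Where $U\le1$ we have $n\lesssim1$ and $P\asymp Q\gtrsim\varepsilon^{1/7}$. There $|y|/Q\lessapprox\varepsilon^{1/28}$ and $|\mu\xi|/U\lessapprox\varepsilon^{5/56}$. ∎

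Consider the nonsymmetric form $B(z,w)=\langle D\mathcal F(u)(\mu z),w\rangle$, where the bracket is the $L^2$ pairing. Integration by parts gives $B=B_0+B_1$, with

$$B_0=\varepsilon\int\Delta(\mu z)\Delta w-2h\nabla(\mu z)\cdot\nabla w,$$

$$B_1=\int\mu\big[(p^2-u^2)\nabla z\cdot\nabla w+2p^2z_rw_r+\Gamma zw_r+f'(u)zw\big],$$

$$\Gamma=(1-\lambda^2)u(3\lambda u+2q)-\lambda q(4\lambda u+3q).$$

Put $\gamma=(1-\lambda)n+|q|+\varepsilon$. By (8) and Lemma 4,

$$|\Gamma|+\varepsilon\lesssim n\gamma\ \text{ in }\Omega,\qquad \|\gamma\|_{L^2(\Omega)}\lessapprox\varepsilon^{1/8},\qquad |\Gamma|\lesssim1\ \text{ outside }\Omega.\tag{12}$$

**Lemma 5.** *There is $c_2>0$ such that $B(z,z)\ge c_2\|z\|^2$ for all $u$ as in (11) and all $z\in X$ with $\ell(z)=0$.*

*Proof.* Write $\int\Delta(\mu z)\Delta z=\int D^2(\mu z):D^2z$ and expand. By (10), $\|z/(r+\delta)\|_\mu\lessapprox\|z\|$. With (8) and (9) this gives

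$$B_0(z,z)=\varepsilon\int\mu|D^2z|^2+O(\varepsilon^{1/4})\|z\|^2.$$

We combine the main term with $B_1$ in three regions.

*The region $\Omega$.* With $E=q^2+2\lambda uq$ we have $p^2=\lambda^2u^2+E$ and $p^2-u^2=-(1-\lambda^2)u^2+E$. Moreover $E\ge-Cn\eta$, where $\eta=|y|+\max(-q_0,0)$. This function satisfies $\eta=o(n)$ and $\int_\Omega\eta^2\lessapprox\varepsilon^{9/8}$.

It follows that $\int_\Omega\mu n\eta|\nabla z|^2=o(1)S$. Indeed, Lemma 2(a) handles the disk $r<\delta$ and the radial derivative, and Lemma 2(c) shows that the rest is $\lessapprox\varepsilon^{1/16}S$. By Lemma 3, the terms quadratic in derivatives therefore total at least

$$(1-o(1))S-(1+o(1))M\ge(c_1-o(1))S.$$

By (10), (12) and Lemma 2(a), $\int_\Omega\mu|\Gamma zz_r|\lessapprox\varepsilon^{1/8}\|z\|^2$. Since $f'(u)=\phi'(\mathrm e^{-r})+o(1)$, (5) gives

$$\int_\Omega\mu f'(u)z^2=2\pi m\bar z^2+o(1)\|z\|^2.$$

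Up to $o(1)\|z\|^2$, the region $\Omega$ thus contributes at least a fixed positive multiple of $S+\bar z^2$.

*The region $r_2<r<r_3$.* Here $f'(u)=1+o(1)$ and $p>u>0$, so the angular term is nonnegative. The coefficient of $z_r^2$ is $D=3p^2-u^2\ge2p^2$, and

$$\Gamma^2=q^2(3p+u)^2\le8q^2D\le\big(\tfrac{10}3+o(1)\big)D.$$

Because $10/3<4$, we obtain $Dz_r^2+\Gamma zz_r+f'(u)z^2\gtrsim p_0^2z_r^2+z^2$.

*The region $r>r_3$.* Since $q=o(1)$, Young's inequality bounds the bracket in $B_1$ below by $(1-o(1))z^2-2u^2|\nabla z|^2$. By (9) and Lemma 4(c), the negative term contributes $O(\varepsilon^{4/7-1/2})\|z\|^2$.

Adding the three regions proves the lemma. ∎

### Existence

**Lemma 6.** *For radial $z\in X$, $|\langle\mathcal F(u_0),z\rangle|\lesssim L\sqrt{\varepsilon N}\,\|z\|$.*

*Proof.* Let $J_1=r^{-1}\int_r^\infty f(N\mathrm e^{-t})\,t\,dt$. By (5), $J_1=O(Nr)$ near the origin. Set

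$$J_0=\chi J+(1-\chi)J_1,\qquad \Phi=-\varepsilon(\Delta_1+2h)(\lambda n)+(p_0^2-u_0^2)p_0.$$

Then

$$\langle\mathcal F(u_0),z\rangle=\varepsilon\int(\Delta+2h)(\chi W)\,\Delta z-\int(\Phi-J_0)z'+\int\Big[f(u_0)+\frac{(rJ_0)'}r\Big]z .$$

By Lemma 1, the first integral is $\lesssim\sqrt{\varepsilon NL}\,\|z\|$.

In the third integral the bracket vanishes for $r\ge r_1+1$. Elsewhere it equals $\chi'(J-J_1)+O(\sqrt\varepsilon)$, and $|J-J_1|\lesssim\int_{r_1}^\infty|W|\,t\,dt\lesssim L$. So this integral is $\lesssim L\|z\|$.

For the second integral, the vortex equation gives, for $r\le r_1$,

$$\Phi=n(N^2-n^2)(1-\lambda^2)\lambda-\varepsilon\big(2\lambda'n'+\lambda\Delta n+2h\lambda n\big)=O\Big(\frac{\varepsilon N}{r+\delta}\Big).$$

On $[r_1,r_1+1]$ we have $\Phi=O(N)$. Also $J_0=O(N)$. By Lemma 2(a), the disk $r<r_1+1$ contributes $\lesssim\|z\|$.

Beyond this disk, (7) gives $\Phi-J_0=O(\varepsilon n)$. The rest of $\Omega$ contributes $\lesssim\varepsilon\sqrt{NL}\,\|z\|$ by Lemma 2(a). The exterior contributes $\lesssim\varepsilon^{11/16}\sqrt{NL}\,\|z\|$ by (9). Since $\varepsilon N\gtrsim1$, the claim follows. ∎

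The map $\mathcal G(\xi)=\mathcal F(u_0+\mu\xi)$ is a continuous polynomial from the radial subspace of $X$ to its dual. Radial functions satisfy $\ell=0$. By Lemma 5 and the Lax–Milgram theorem, $\|D\mathcal G^{-1}\|\le1/c_2$ throughout the ball (11).

The curve defined by $\mathcal G(\xi_t)=(1-t)\mathcal G(0)$ and $\xi_0=0$ therefore has speed $\lesssim L\sqrt{\varepsilon N}$. It reaches $t=1$ inside the ball and gives a solution of $\mathcal F(u)=0$.

By elliptic regularity, $u$ is smooth and all its derivatives lie in $L^2(\mu^{-1}dx)$. Lemmas 1 and 4, with $\int|\mu\xi|\lesssim\|\xi\|$, give $\|u/N-\mathrm e^{-r}\|_{L^1\cap L^\infty}\lessapprox N^{-1/2}$. This implies the profile estimate in Theorem 1.

### Stability

Let $u$ be this solution and put $z_j=\partial_ju/n\in X$. Translation invariance gives $B(z_j,\cdot)=0$. As $B$ is not symmetric, we must also estimate $B(\cdot,z_j)$.

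**Lemma 7.** *$|B(w,z_j)|\le o(1)\|w\|$ for all $w\in X$.*

*Proof.* By rotation invariance we may take $w$ to be a first angular harmonic. Then $\bar w=0$ and $[w_\vartheta]_r=[w]_r$.

In $H^2(\mu^{-1}dx)$, both $\chi W$ and $\mu\xi$ have norm $\lessapprox\sqrt N$. The norm of $n$ is $\lessapprox N$ on the plane and $\lessapprox\varepsilon^{-1/16}\sqrt N$ outside $\Omega$. Hence $\|z_j\|_\mu+\|\nabla z_j\|_\mu\lessapprox1$, and the same norms taken outside $\Omega$ are $\lessapprox\varepsilon^{-1/16}N^{-1/2}$. In $\Omega$ we also have $|z_j|\lesssim1$.

With $Az=2\nabla\mu\cdot\nabla z+z\Delta\mu$, subtracting $B(z_j,w)=0$ gives

$$B(w,z_j)=-\varepsilon\int\big[\nabla(Aw)\cdot\nabla z_j+Az_j\,\Delta w\big]+\int\mu(\Gamma+2\varepsilon h\lambda)(w\,\partial_rz_j-z_jw_r).$$

On $r<1$, Lemma 2(a,b) shows that $\nabla w/(r+\delta)$ and $w/(r+\delta)^2$ have $L^2$ norms $\lessapprox\|w\|/(\delta N)=\varepsilon^{-1/2}\|w\|$. By (8) and (9), the first term is therefore $\lessapprox\sqrt\varepsilon\,\|w\|$.

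In the second term, $\Omega$ contributes $\lessapprox\varepsilon^{1/8}\|w\|$. This follows from (12), Lemma 2(a), and the bound $\sqrt\mu\,n[w]_r\lessapprox\|w\|$ of Lemma 2(b). By (9) and (12), the exterior contributes $\lessapprox\varepsilon^{-5/16}N^{-1/2}\|w\|\lesssim\varepsilon^{3/16}\|w\|$. ∎

By Lemma 4(a), $\ell(z_1)$ and $\ell(z_2)$ are independent, and $\|z_j\|_\mu\gtrsim1$. Let $z$ be orthogonal to $z_1,z_2$ in $L^2(\mu\,dx)$. Write $z=w+\sum\alpha_jz_j$ with $\ell(w)=0$. Orthogonality gives $|\alpha_j|\lesssim\|w\|$ and $\|z\|_\mu\le\|w\|_\mu$. Lemmas 5 and 7 now yield

$$B(z,z)=B(w,w)+\sum_j\alpha_jB(w,z_j)\ge\tfrac12c_2\|z\|_\mu^2.\tag{13}$$

It remains to remove the weight. Write $D\mathcal F(u)=\mathcal P+\mathcal V$ with $\mathcal P=\varepsilon\Delta^2+2\varepsilon h\Delta+1$. The operator $\mathcal V$ has order two and coefficients $O(\mathrm e^{-r})$, so it is relatively compact.

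For $\operatorname{Re}\omega\le1/2$, the symbol of $\mathcal P-\omega$ has real part at least $1/4$ on all complex wave vectors with imaginary part of length at most one. The $L^2$ spectrum of $D\mathcal F(u)$ in this half-plane therefore consists of isolated eigenvalues. Also, the kernel of $(\mathcal P-\omega)^{-1}$ is $O(\mathrm e^{-r})$.

Suppose that $v\in H^4$ and $(D\mathcal F(u)-\omega)v=g\in\operatorname{span}(\partial_1u,\partial_2u)$. Then $v=(\mathcal P-\omega)^{-1}(g-\mathcal Vv)$, so $v/\mu\in X$. The component $z$ of $v/\mu$ orthogonal to $z_1,z_2$ satisfies $B(z,z^*)=\omega\|z\|_\mu^2$, where $z^*$ is the complex conjugate. By (13), $z=0$ if $\operatorname{Re}\omega<\frac12\min(1,c_2)$. This excludes both further eigenfunctions and Jordan blocks, so $u$ is stable.

Finally, the linearization is invertible on radial functions, so $u$ persists by the implicit function theorem. The spectral gap persists too, and the two translation modes continue to fill the spectral subspace near zero. This completes the proof of Theorem 1. ∎

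## IV. Interaction of Oscillons

Far from an oscillon the linear terms of (1) dominate, and the tail oscillates. Binding by such tails is a classical idea [16], and the reduction below follows the standard theory of multi-pulses [17]. Theorem 1 supplies its spectral hypothesis. We also verify that the interaction coefficient is nonzero.

We return to the variables of (1). Let $k=\sigma+i\tau$, with $\sigma,\tau>0$, satisfy $k^2=-1+i\sqrt{-R}$.

**Theorem 2.** *Let $\psi$ be a stable radial oscillon of (1) with $R<0$, for example one given by Theorem 1. There are distances $d_j=d_*+j\pi/\tau+o(1)$ such that, for every large integer $j$, equation (1) has a stable steady state*

$$\psi(x_1+d_j/2,x_2)+(-1)^j\psi(x_1-d_j/2,x_2)+O_{H^4}(\mathrm e^{-\sigma d_j/2}).$$

*Its slowest nonzero decay rate is asymptotic to $Cd_j^{-1/2}\mathrm e^{-\sigma d_j}$, with the same $C>0$ for both polarities.*

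*Proof.* Write (1) as $\partial_t\psi=-\mathcal F(\psi)$, where now $\mathcal F=\mathcal P+\mathcal N$ and $\mathcal P=(\Delta+1)^2-R$. Let $\mathcal L=D\mathcal F(\psi)$. Let $w$, proportional to $\cos\vartheta$, satisfy $\mathcal L^*w=0$ and $\langle\partial_1\psi,w\rangle=1$.

The Green's function of $\mathcal P$ is $G=-\operatorname{Im}K_0(kr)/(2\pi\sqrt{-R})$. It follows that $\psi$, $w$ and their derivatives are $O(\mathrm e^{-\sigma'r})$. Here and below $\sigma'<\sigma$ is arbitrary.

*Far field.* If $g=O(\mathrm e^{-2\sigma r})$, the asymptotics of $K_0$ give

$$(G*g)(d,0)=d^{-1/2}\mathrm e^{-\sigma d}\big[\operatorname{Im}(C_k\hat g\,\mathrm e^{-i\tau d})+O(1/d)\big],\qquad \hat g=\int \mathrm e^{kx_1}g,\tag{14}$$

with $C_k\ne0$. This applies to $g_1=\mathcal P\psi=-\mathcal N(\psi)$ and $g_2=\mathcal Pw=-D\mathcal N(\psi)^*w$, which are $O(\mathrm e^{-3\sigma'r})$. It also applies to $g_1*g_2$ and its derivatives.

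After multiplication by $\sqrt r$, the radial profiles of $\psi$ and $w$ solve linear ODEs that are integrable perturbations of $(\partial_r^2+1)^2-R$. By Levinson's theorem [18], such an ODE has a fundamental system asymptotic to $\mathrm e^{\pm kr}$ and $\mathrm e^{\pm k^*r}$. No nonzero solution is $o(\mathrm e^{-\sigma r})$. Hence $\hat g_1\hat g_2\ne0$.

*Small spectrum.* Let superscripts $\pm$ denote translation to $(\pm d/2,0)$. Put $\Psi_d=\psi^-+\iota\psi^+$ with $\iota=\pm1$. Let $\mathcal L_d$ be the derivative of $\mathcal F$ at any function within $o(1)$ of $\Psi_d$ in $H^4$, as $d\to\infty$.

Choose smooth cutoffs $\chi_\pm(x_1/d)$ with $\chi_+^2+\chi_-^2=1$ and $\chi_\pm=1$ for $\pm x_1\ge d/4$. On compact subsets of the resolvent set of $\mathcal L$, the operator $\sum_\pm\chi_\pm(\mathcal L^\pm-\omega)^{-1}\chi_\pm$ inverts $\mathcal L_d-\omega$ up to $o(1)$. Sectoriality handles large $|\omega|$.

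Integrating around zero shows that, for some fixed $\nu>0$, the spectrum of $\mathcal L_d$ in $\operatorname{Re}\omega\le\nu$ consists of four eigenvalues tending to zero. Their spectral projection differs by $o(1)$ from the sum of the two single-oscillon projections.

We work with states invariant under $v\mapsto\iota v(-x_1,x_2)$ and $v\mapsto v(x_1,-x_2)$. For these, one small eigenvalue lies in each of the four parity classes. In the invariant class the projection is $v\mapsto2\langle v,w^-\rangle\partial_d\Psi_d$, up to $o(1)$.

*Reduction.* Consequently, in the invariant class the problem

$$\mathcal F(\Psi_d+v)=a(d)\,\partial_d\Psi_d,\qquad\langle v,w^-\rangle=0\tag{15}$$

has a uniformly invertible linearization in $(v,a)$. Both $\mathcal F(\Psi_d)$ and its $d$-derivative are $O(\mathrm e^{-\sigma'd})$ in $L^2$. The contraction principle gives a solution for which $v$, $a$ and their $d$-derivatives obey the same bound.

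Pair (15) with $w^-$ and use $\mathcal L^*w=0$. The terms containing $v$, and those at least quadratic in $\psi^+$, are $O(\mathrm e^{-2\sigma'd})$. Up to this error,

$$\tfrac12a(d)=\iota\langle D\mathcal N(\psi^-)\psi^+,w^-\rangle=-\iota\,(G*g_1*g_2)(d,0).$$

The error bound also holds after differentiation in $d$. Since $\widehat{g_1*g_2}=\hat g_1\hat g_2\ne0$, (14) yields

$$a(d)=\iota\,a_0\,d^{-1/2}\mathrm e^{-\sigma d}\big[\sin\tau(d-d_*)+O(1/d)\big],\qquad a_0>0,$$

together with the differentiated formula. For $\iota=(-1)^j$ there is thus a zero $d_j$ with $a'(d_j)>0$. It gives a steady state.

*Stability.* Two translations and one rotation give zero eigenvalues in the three other parity classes. Differentiating (15) at $d_j$ gives $\mathcal L_d\,\partial_d(\Psi_d+v)=a'(d_j)\,\partial_d\Psi_d$. Applying the spectral projection shows that the fourth eigenvalue is $a'(d_j)(1+o(1))>0$. ∎

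## V. Conclusion

We have proved that the Crawford–Riecke model has stable oscillons and stable pairs of both polarities. In the region (2) the oscillon has the limiting profile $\sqrt{s/c}\,\mathrm e^{-\kappa|x|}$, and its range in $R$ has asymptotic width $25/(324c)$.

The theorem includes the two situations simulated in [3], in which squares are subcritical and stripes are either subcritical or supercritical. It also includes $\kappa^2<5/3$, where both are supercritical. Localization without a subcritical onset is known in systems with an additional large-scale mode [19]; here a single field suffices. For widely separated pairs, the leading-order binding strength depends on polarity only through the allowed distances. This agrees with the suggestion in [3] that like pairs are weaker because they sit farther apart.

The result is asymptotic, and we have not computed $c_0$. It does not cover the order-one coefficients used in [3], the exponentially narrow range reported there for weak subcriticality, or the closely bound chains and tetramers.
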